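# Chaos at all propagation distances with multiple colliding pulse sequences of arbitrary shape

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the energies of colliding pulse sequences can evolve chaotically over unlimited distances in waveguide arrays described by coupled cubic nonlinear Schrödinger (NLS) equations with cubic gain and loss. We first show that when the spectra of interacting sequences form interleaved combs, the energies obey a generalized Lotka-Volterra (LV) model. The error is inversely proportional to the square of the number of pulses, and is uniform in the pulse shapes and in the distance already traveled. We then prove analytically that the 1989 and 1990 Di Cera LV models possess topological horseshoes for open sets of parameters. Together, these results yield symbolic dynamics and positive entropy in all four coupled-NLS models recently simulated by Peleg and Chakraborty, including the two in which chaos appeared to be unattainable. For fast-colliding soliton sequences, we obtain the same dynamics over distances that grow logarithmically with the frequency spacing.

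Keywords: Nonlinear Schrödinger equation, Lotka-Volterra model, multisequence propagation, averaging, topological horseshoe, chaos.

## I. INTRODUCTION

An optical waveguide line can carry several pulse sequences at once. Since the sequences have different group velocities, their pulses collide repeatedly. In the presence of cubic gain or loss, each collision transfers energy between the sequences, and the transfers accumulate. The propagation is then described by a system of perturbed cubic nonlinear Schrödinger (NLS) equations [1].

Soliton perturbation theory reduces such systems to generalized Lotka-Volterra (LV) models for the pulse energies. The reduction has been used to design stable transmission and stable energy oscillations [1, 2]. Recently, Peleg and Chakraborty [3] applied it to two four-waveguide arrays, whose LV models are the reaction networks of Di Cera et al. [4] and of Mori and Di Cera [5]. After a shift of the energies by constants, their coupled-NLS simulations followed chaotic LV trajectories up to $z=3\times10^4$, in spite of strong coupling and severe pulse distortion. Without the shift the agreement was lost, and they inferred that the unshifted coupled-NLS models cannot support chaotic energy dynamics.

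These findings leave three questions open. First, why should an LV model remain valid when the pulses are no longer solitons? Second, can the chaotic dynamics last forever? The evidence for chaos in Refs. [3–5] is numerical, and we know of no proof even for the two LV models. Third, is the shift necessary?

In the current paper we answer these questions analytically. We derive the LV model, with error bounds, for arbitrary pulse shapes and coupling strengths (Theorem 1). We prove that both Di Cera models are chaotic for open sets of parameters (Theorem 2). Our main result (Theorem 3) transfers this chaos to the shifted and unshifted coupled-NLS models. It states that for sufficiently dense interleaved sequences of any initial shape, every infinite symbol sequence of the horseshoe is realized by adjusting only the four initial energies.

Several earlier works are related to ours. Horseshoes were constructed for a damped and driven NLS equation, under genericity assumptions, by Li [6]. Turaev and Zelik [7] proved positive space-time entropy for a Ginzburg-Landau equation. Both equations contain linear damping. In the models considered here nothing damps the radiation, and our proof does not control the pulse shapes. Mean-field coupling of waves with different group velocities was justified by Pierce and Wayne [8]. Resonant averaging for weakly nonlinear equations is treated in Ref. [9], and the resonances of coupled cubic equations on a circle in Ref. [10]. These approximations hold on bounded intervals of the slow variable. We reach unlimited distances by combining a symmetry that removes the resonances with an estimate that depends only on the conserved energy. Our topological tool is the method of stretching along paths [11, 12].

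The paper is organized as follows. In section II, we estimate the cumulative effects of the collisions. In section III, we derive the LV models. In section IV, we construct the horseshoes, and in section V, we transfer them to the coupled-NLS models. Section VI contains our conclusions. Two technical proofs are given in appendices A and B.

## II. THE EFFECTS OF INTERSEQUENCE COLLISIONS FOR ARBITRARY PULSE SHAPES

### A. The coupled-NLS model

We consider $J$ sequences in a waveguide array loop. The fields are periodic in $t$ with period $L$ and satisfy

$$i\partial_z\psi_j+\partial_t^2\psi_j+2|\psi_j|^2\psi_j=i\sum_k g_{jk}(\mathbf U)|\psi_k|^2\psi_j. \tag{1}$$

The energies are $U_j=\langle I_j\rangle$, where $I_j=T|\psi_j|^2/2$ and the brackets denote the mean over $t$. The constant $T>0$ only fixes the normalization, which agrees with Eq. (58) of Ref. [3]. The real coefficients $g_{jk}=-g_{kj}$ are Lipschitz functions on the simplex $\mathcal S=\{U_j\ge0,\ \sum_jU_j=M\}$. They include the coupling strength $\epsilon_3$ of Ref. [3], which need not be small. We call a pair $j,k$ *coupled* if $g_{jk}\not\equiv0$. In sections II and III, $C$ denotes constants that may depend on $L$, $T$, $M$, and the $g_{jk}$.

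In terms of the distance $s=4z/T$, Eq. (1) gives the exact relation

$$\frac{dU_j}{ds}=\sum_kg_{jk}(\mathbf U)\,(U_jU_k+R_{jk}),\qquad R_{jk}=\langle I_jI_k\rangle-U_jU_k. \tag{2}$$

Thus, the total energy $M$ is conserved, and the pulse shapes enter only through the correlations $R_{jk}$.

Suppose that the fields have period $L/n$, with $n\ge1$ an integer. Setting $t'=2\pi nt/L$, $z'=(2\pi n/L)^2z$, and $u_j=(T/2)^{1/2}\psi_j$, we obtain the $2\pi$-periodic problem

$$i\partial_{z'}u_j+\partial_{t'}^2u_j=\mu\Big[-2|u_j|^2+i\sum_kg_{jk}(\mathbf U)|u_k|^2\Big]u_j,\qquad \mu=\frac{L^2}{2\pi^2Tn^2}, \tag{3}$$

with $s=2\mu z'$. On an interval of $z'$ values, we use the space $X=C_{z'}L^2_{t'}\cap L^4_{z',t'}$.

**Lemma 1.** *For all $L^2$ initial data with total energy $M$, Eq. (3) has a unique global solution that lies locally in $X$, and Eq. (2) holds. On every interval $[z_0',z_0'+2\pi]$,*

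$$\|u\|_X\le C,\qquad\|u-u^{\rm lin}\|_X\le C\mu, \tag{4}$$

*where $u^{\rm lin}=\exp[i(z'-z_0')\partial_{t'}^2]\,u(z_0')$. Any two such solutions satisfy*

$$\|u(z')-\tilde u(z')\|_2\le Ce^{Cz'}\|u(0)-\tilde u(0)\|_2. \tag{5}$$

*The constants are independent of $n$, $z_0'$, and the solutions.*

The proof is given in appendix A. Summing the first bound in Eq. (4) over consecutive intervals, we find that for all $s_0,S\ge0$,

$$\int_{s_0}^{s_0+S}|d\mathbf U/ds|\,ds\le C(1+S). \tag{6}$$

### B. Interleaved sequences

Fix an integer $q\ge2$ and integers $\nu_j$, such that $\nu_j\not\equiv\nu_k\pmod q$ for all coupled pairs. Let $\mathcal H_n$ be the space of all $L^2$ fields that satisfy

$$\psi_j\big(t+L/(qn)\big)=e^{2\pi i\nu_j/q}\,\psi_j(t). \tag{7}$$

These are sequences of $qn$ pulses with a fixed phase step between successive pulses. The pulse profiles and carrier frequencies are arbitrary. For a four-waveguide ring with nearest-neighbor coupling, one can take $q=2$ and $\nu_j=j$. The pulses are then in phase in waveguides 2 and 4, and alternate in sign in waveguides 1 and 3.

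Translations and constant phase rotations of the individual fields are symmetries of Eq. (1). By uniqueness, $\mathcal H_n$ is therefore invariant. In this space, $u_j$ contains only the Fourier modes $e^{i\xi t'}$ with $\xi\equiv\nu_j\pmod q$. Consequently, the spectra of coupled sequences are disjoint at all distances.

We now compute $R_{jk}$ for a linear solution $u_j^{\rm lin}=\sum_\xi c_j(\xi)e^{i\xi t'-i\xi^2z'}$. The resonance conditions $\xi_1+\xi_2=\xi_3+\xi_4$ and $\xi_1^2+\xi_2^2=\xi_3^2+\xi_4^2$ imply $\{\xi_1,\xi_2\}=\{\xi_3,\xi_4\}$. Hence

$$\frac1{2\pi}\int_{z_0'}^{z_0'+2\pi}R_{jk}^{\rm lin}\,dz'=\Big|\sum_\xi c_j(\xi)c_k^*(\xi)\Big|^2-\sum_\xi|c_j(\xi)c_k(\xi)|^2. \tag{8}$$

The right hand side is not zero in general. For example, it equals $U_jU_k/2$ when both fields are proportional to $\cos t'$. It vanishes, however, for coupled pairs in $\mathcal H_n$.

By Eq. (4) and Hölder's inequality, the true solution therefore satisfies $|\int R_{jk}\,dz'|\le C\mu$ on each interval of length $2\pi$. A shorter interval contributes at most $C$. An $s$-interval of length $S$ consists of at most $S/(4\pi\mu)$ full intervals and one shorter interval, and $ds=2\mu\,dz'$. Thus, for coupled pairs,

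$$\Big|\int_{s_0}^{s_0+S}R_{jk}\,ds\Big|\le\frac{C(1+S)}{n^2}\qquad\text{for all }s_0\ge0. \tag{9}$$

### C. Fast collisions

We now drop condition (7). Let $\mathcal D_j=\partial_t+i\beta_j$ with real $\beta_j$, and assume that

$$\|\mathcal D_j\psi_j(\cdot,0)\|_2\le D,\qquad|\beta_j-\beta_k|\ge\Delta\beta\ \text{ for coupled pairs}. \tag{10}$$

The periodic soliton sequences of Ref. [3] satisfy this condition with $D$ independent of the frequencies $\beta_j$. In this subsection the constants may depend on $D$, but not on the $\beta_j$.

The map $\psi_j(t)\mapsto e^{i\beta_j\vartheta}\psi_j(t+\vartheta)$ takes solutions to solutions. We apply Eq. (5) with $n=1$ to a solution and its image, divide by $\vartheta$, and let $\vartheta\to0$. This gives $\|\mathcal D_j\psi_j\|_2\le Ce^{Cz}$. Since $|\partial_t|\psi_j||\le|\mathcal D_j\psi_j|$, we also have $\|\psi_j\|_\infty\le Ce^{Cz}$.

The intensities obey

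$$\partial_zI_j=2\beta_j\partial_tI_j-T\partial_t\,{\rm Im}(\psi_j^*\mathcal D_j\psi_j)+\frac4TI_j\sum_lg_{jl}I_l. \tag{11}$$

Let $\partial_t^{-1}f$ be the zero-mean antiderivative of $f-\langle f\rangle$. This operator is antisymmetric, and is bounded from $L^1$ to $L^\infty$. The quantity $W=\langle I_k\partial_t^{-1}I_j\rangle$, which is a periodic version of a bilinear virial functional [13], therefore satisfies $|W|\le C$. By Eq. (11) and the preceding bounds,

$$\frac{dW}{dz}=\langle I_k\partial_t^{-1}\partial_zI_j\rangle-\langle I_j\partial_t^{-1}\partial_zI_k\rangle=2(\beta_j-\beta_k)R_{jk}+O(e^{Cz}).$$

Integration yields, for coupled pairs,

$$\Big|\int_{s_0}^{s_0+S}R_{jk}\,ds\Big|\le\frac{Ce^{C(s_0+S)}}{\Delta\beta}. \tag{12}$$

## III. LV MODELS FOR ENERGY DYNAMICS IN THE WAVEGUIDE ARRAYS

### A. Validity of the LV model

Let $\Phi_s$ be the flow on $\mathcal S$ of the generalized LV model

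$$\frac{dU_j}{ds}=U_j\sum_kg_{jk}(\mathbf U)U_k. \tag{13}$$

For a solution of Eq. (1), we define the error of the LV model on a window of length $S$ by

$$\mathcal E(s_0,S)=\max_{0\le s\le S}\big|\mathbf U(s_0+s)-\Phi_s(\mathbf U(s_0))\big|. \tag{14}$$

**Theorem 1.** *For each $S>0$ there is a constant $C_S$ such that, for all $s_0\ge0$:*

*(a) every solution in $\mathcal H_n$ with total energy $M$ satisfies $\mathcal E(s_0,S)\le C_S/n^2$;*

*(b) every solution with total energy $M$ that obeys Eq. (10) satisfies $\mathcal E(s_0,S)\le C_Se^{Cs_0}/\Delta\beta$, where the constants also depend on $D$.*

*Proof.* Let $r$ be the maximum of $|\int_{s_0}^sR_{jk}|$ over all coupled pairs and all $s\in[s_0,s_0+S]$. Integration by parts and Eq. (6) give

$$\Big|\int_{s_0}^sg_{jk}(\mathbf U)R_{jk}\Big|\le C(1+S)\,r.$$

We subtract the integral forms of Eqs. (2) and (13) and apply Gronwall's inequality. This gives $\mathcal E\le C(1+S)e^{CS}r$. Eqs. (9) and (12) complete the proof. ∎

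The bound in (a) does not grow with $s_0$, however distorted the pulses become. Note also that increasing $n$ changes neither the equation nor the total energy. It changes only the class of initial conditions.

### B. The unshifted and shifted Di Cera models

For $J=4$, the two unshifted models of Ref. [3] have

$$g_{21}=k_1(m-U_2),\quad g_{32}=k_2,\quad g_{43}=k_3(m-U_4)^\sigma,\quad g_{14}=k_4,\quad g_{13}=g_{24}=0. \tag{15}$$

Here $\sigma=0$ for the 1989 model and $\sigma=1$ for the 1990 model. Our $k_j$ differ from those of Ref. [3] by a common factor. As in the derivation of the LV models there, we identify the amplitudes $\eta_j(z)$ in the coefficients with $U_j(z)$. Eq. (1) then becomes Eq. (21) or Eq. (22) of Ref. [3].

The shifted models, Eqs. (26) and (27) of Ref. [3], have the coefficients

$$(1-a_j/U_j)(1-a_k/U_k)\,g_{jk}(\mathbf U-\mathbf a),\qquad a_j>0.$$

We set each factor $1-a_j/U_j$ to zero for $U_j\le a_j$, which makes the coefficients Lipschitz. This does not affect solutions that start with all $U_j>a_j$, since Eq. (2) preserves these inequalities. The shifted LV flow is the translate by $\mathbf a$ of the unshifted one. It is therefore enough to analyze Eq. (15).

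## IV. ANALYSIS OF ENERGY DYNAMICS IN THE TWO DI CERA MODELS

### A. Reduction to an impact system

We treat both models together. Fix $\kappa>0$, and consider the parameter values

$$m=k_1=1,\quad k_2=\kappa,\quad k_3=\kappa/\epsilon,\quad k_4=1-\gamma\epsilon,\quad M=1+\epsilon^2(\gamma-1+\delta), \tag{16}$$

where $0<\epsilon\ll1$, and $\gamma$ and $\delta$ are specified below. We write

$$U_1=\epsilon^2x,\quad U_2=1-\epsilon p,\quad U_3=\epsilon y,\quad U_4=\epsilon w,$$

so that $p=w+y+\epsilon(x-\gamma+1-\delta)$. We also set $K=\kappa/\epsilon^2$, $y=e^{-Kh}$, $Y=Ky$, and $v=w-1$. With a dot denoting the derivative with respect to $\zeta=\epsilon^2s$, Eq. (13) becomes, exactly,

$$\begin{aligned}\dot x&=x\,[\,Q(w)-x+p^2-w^2-\epsilon Y/\kappa\,],\\ \dot w&=w\,[(1-\sigma\epsilon w)Y-(1-\gamma\epsilon)x\,],\\ \dot h&=v+\epsilon(p-\sigma w^2),\end{aligned} \tag{17}$$

where $Q(w)=v^2-(\gamma-2)v+\delta$.

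As $\epsilon\to0$, the dynamics separates into *flights* and *impacts*. In a flight, $h>0$ and

$$\dot x=x[Q(w)-x],\qquad\dot w=-xw,\qquad\dot h=v. \tag{18}$$

An impact is a short burst of $U_3$, which occurs when $h$ reaches zero at some $w_-<1$. It leaves $x$ and $V(w)=w-1-\ln w$ unchanged, and takes $w_-$ to $w_+>1$. This limit is justified in appendix B.

We label an impact by its amplitude $d=(w_+-w_-)/2$. Then

$$w_\pm(d)=1+\chi(d)\pm d,\qquad\ln w_\pm(d)=-\phi(d)\pm d, \tag{19}$$

where

$$\chi=d\coth d-1=\frac{d^2}3-\frac{d^4}{45}+\dots,\qquad\phi=\ln\frac{\sinh d}d=\frac{d^2}6-\frac{d^4}{180}+\dots.$$

Along a flight, $x-w\,dx/dw=Q(w)$. The solutions of this equation are

$$x=x_E(w)=x_*(w)-\delta v+Ew,\qquad x_*(w)=\gamma(w\ln w-v)-v^2, \tag{20}$$

where $E$ is the value of $x$ at $w=1$. Since $x$ is continuous at an impact, the constants $E$ and $E'$ before and after the impact are related by

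$$E'w_+=Ew_-+G(d)+2\delta d, \tag{21}$$

where, by Eq. (19),

$$G(d)=x_*(w_-)-x_*(w_+)=2d\,[\gamma\phi(d)-(\gamma-2)\chi(d)]. \tag{22}$$

### B. The return map

We consider impacts with amplitudes close to a small number $\rho$, and choose

$$\gamma=\frac{2\chi(\rho)}{\chi(\rho)-\phi(\rho)}=4+\frac{2\rho^2}{15}+O(\rho^4),\qquad E_*=\frac4{45}\cdot\frac4{135}\,\rho^8,\qquad\delta=\frac{8\rho^3E_*^{1/2}}{1350\,\pi}. \tag{23}$$

Then $G(\rho)=0$, and the leading terms of $G$ are $\frac2{45}d^3(d^2-\rho^2)$. Hence

$$G(d)=\tfrac4{45}\rho^4(d-\rho)+O(\rho^{10})\qquad\text{for }d-\rho=O(\rho^4). \tag{24}$$

For $|v|\le2\rho$, we have

$$\frac{x_*}{v^2}=1+\frac{\rho^2}{15}-\frac{2v}3+\frac{v^2}3+O(\rho^3). \tag{25}$$

When $E$ is comparable to $E_*$, we also have $|\delta v|\le\delta(v^2+E)/(2E^{1/2})=O(\rho^3)(v^2+E)$. Therefore,

$$x_E(w)=(v^2+E)\,[1+O(\rho)]>0. \tag{26}$$

We use the Poincaré section $w=1$. A point $(x,h)$ on it is specified by $E=x$ and by the amplitude $d$ of the next impact, through

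$$h=\int_{w_-(d)}^1\frac{(1-w)\,dw}{w\,x_E(w)}.$$

Since $\partial h/\partial d>0$, the quantities

$$A=\frac E{E_*},\qquad B=\frac{E+\frac4{45}\rho^4(d-\rho)+2\delta\rho}{E_*} \tag{27}$$

are smooth coordinates on the piece $\Sigma=\{10^{-4}<A<2,\ |B|<4\}$ of the section. On this piece, $d-\rho=O(\rho^4)$. We select two rectangles in the $(A,B)$ plane:

$$N_0=\left[\tfrac1{3200},1\right]\times\left[\tfrac1{1600},\tfrac1{25}\right],\qquad N_1=\left[\tfrac1{3200},\tfrac18\right]\times\left[\tfrac14,\tfrac34\right].$$

**Lemma 2.** *For small $\rho$, every orbit of the impact system that starts in $N_0\cup N_1$ returns to $\Sigma$ after one impact. Uniformly on $N_0\cup N_1$, the return map equals $F+O(\rho)$, where*

$$F(A,B)=\Big(B,\ 2B-A-1+\frac1{10\sqrt B}\Big). \tag{28}$$

*Proof.* Primes denote values after the impact. Eqs. (21), (24), and (27) give $A'=B+O(\rho)$. Thus $E'$ is comparable to $E_*$, and by Eq. (26) the next flight passes through $w=1$.

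It remains to find the amplitude $d'$ of the impact that ends this flight. Eq. (18) implies

$$\frac d{d\zeta}\,[\ln x+(\gamma-2)h]=v^2+\delta-x.$$

For a trial value $d'$ with $|d'-d|\le\rho^4$, the value of $h$ at $w=w_-(d')$ is therefore given by

$$(\gamma-2)h=-\ln\frac{x_{E'}(w_-(d'))}{x_{E'}(w_+(d))}+\int_{w_-(d')}^{w_+(d)}\Big(\frac\delta{x_{E'}}+\frac{v^2}{x_{E'}}-1\Big)\frac{dw}w. \tag{29}$$

We evaluate the terms in turn.

1. At both endpoints, $x_{E'}=x_*+O(\rho^8)$. By Eq. (24), $x_*(w_+(d))=x_*(w_-(d))+O(\rho^8)$. The function $d\mapsto x_*(w_-(d))$ is of order $\rho^2$, and its logarithmic derivative is $2/\rho+O(1)$. The logarithm in Eq. (29) thus equals $2(d'-d)/\rho+O(\rho^4)$.

2. By Eq. (26), the term $\delta/x_{E'}$ contributes
$$\frac{\pi\delta}{\sqrt{E'}}\,[1+O(\rho)]=\frac{8\rho^3}{135}\cdot\frac1{10\sqrt{A'}}+O(\rho^4).$$

3. We have $|v^2/x_{E'}-v^2/x_*|\le C(E'+\delta|v|)/(v^2+E')$. Replacing $x_{E'}$ by $x_*$ in the remaining terms therefore changes the integral by $O(\sqrt{E'}+\delta|\ln E'|)=O(\rho^4)$.

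4. By Eq. (25), $v^2/x_*-1=-\rho^2/15+2v/3+v^2/9+O(\rho^3)$. Moving the endpoints to $w_\pm(\rho)$ changes the integral of this expression by $O(\rho^5)$. Between these endpoints, Eq. (19) shows that the integrals of $1$, $v$, and $v^2$ with respect to $dw/w$ are $2\rho$, $0$, and $2\rho\chi(\rho)$. The contribution is
$$\left(-\tfrac2{15}+\tfrac2{27}\right)\rho^3+O(\rho^4)=-\tfrac8{135}\rho^3+O(\rho^4).$$

Collecting the terms, we obtain

$$(\gamma-2)h=-\frac{2(d'-d)}\rho+\frac{8\rho^3}{135}\Big(\frac1{10\sqrt{A'}}-1\Big)+O(\rho^4).$$

The exact value of $h$ decreases with $d'$, and this expression changes sign between $d'=d-\rho^4$ and $d'=d+\rho^4$. The unique zero satisfies

$$d'-d=\frac{4\rho^4}{135}\Big(\frac1{10\sqrt{A'}}-1+O(\rho)\Big).$$

Substitution into Eq. (27) gives $B'-A'=B-A-1+1/(10\sqrt{A'})+O(\rho)$, as claimed. ∎

### C. The horseshoe

We say that a path *crosses* $N_i$ if it lies in $N_i$ and joins the two edges on which $B$ is constant. A sequence of zeros and ones is *admissible* if it has no two consecutive ones.

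**Lemma 3.** *Let a path $(A,B)$ cross $N_i$. Let $(A',B')$ be any path, on the same parameter interval, that differs from $F(A,B)$ by at most $3\times10^{-4}$ in each coordinate. If $(i,j)\ne(1,1)$, then a subpath of $(A',B')$ crosses $N_j$.*

*Proof.* For $i=0$, we have $1/3200<A'<1/8$ along the whole path. The second component of $F$ exceeds $2$ at $B=1/1600$, and is below $-0.4$ at $B=1/25$. Hence the path passes across both rectangles.

For $i=1$, we have $0.2<A'<0.8$. The second component of $F$ is below $-0.3$ at $B=1/4$, and exceeds $0.4$ at $B=3/4$. Hence the path passes across $N_0$. ∎

**Theorem 2.** *Fix $\sigma\in\{0,1\}$ and $\kappa>0$. Take $\rho$ sufficiently small, and then $\epsilon$ sufficiently small. For all $(k_1,\dots,k_4,m,M)$ in a neighborhood of the values given by Eqs. (16) and (23), the Di Cera model has a smooth return map $P:N_0\cup N_1\to\Sigma$ with $|P-F|<2\times10^{-4}$. For every admissible sequence $\omega_0\omega_1\dots$, there is a point whose $l$th iterate under $P$ lies in $N_{\omega_l}$ for all $l$.*

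*Proof.* We fix $\rho$ so that the error in Lemma 2 is below $10^{-4}$. For $\epsilon>0$ we use the same functions $A$ and $B$ of $(x,h)$. By appendix B, the map $P$ to the next downward crossing of $w=1$ is within $10^{-4}$ of the impact return map when $\epsilon$ is small. The crossings are transversal, so $P$ is smooth and the estimate persists under small changes of the parameters.

Now take a path that crosses $N_{\omega_0}$. Repeated use of Lemma 3 gives nested closed parameter intervals, such that $P^l$ maps the $l$th subpath to a path that crosses $N_{\omega_l}$. Any point in their intersection has the required property. ∎

Multiplying all the $k_j$ by a common factor only rescales the distance. The horseshoe therefore exists at every coupling strength $\epsilon_3$. In addition, the Hopf threshold of the 1989 model is $m_H=k_2(k_3+2k_4)/(k_1k_3)$ [3, 4], which equals $\kappa+O(\epsilon)$ here. Since $m=1$ and $\kappa$ is arbitrary, horseshoes occur on both sides of the Hopf bifurcation.

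## V. CHAOTIC DYNAMICS IN THE PERTURBED COUPLED-NLS MODELS

### A. Symbolic dynamics and entropy

We fix parameters as in Theorem 2. For a shifted model, we translate all sets by $\mathbf a$.

For small $\theta_0$, the points $\Phi_\theta(\mathbf p)$ with $\mathbf p\in\Sigma$ and $|\theta|<3\theta_0$ form an open subset of $\mathcal S$ with coordinates $(A,B,\theta)$. Let $\mathcal N_i=N_i\times[-\theta_0,\theta_0]$. If $\tau_P(\mathbf p)$ is the return distance of $P$, we define

$$\tau(\Phi_\theta(\mathbf p))=\tau_P(\mathbf p)-\theta\qquad\text{for }\mathbf p\in N_0\cup N_1,\ |\theta|\le2\theta_0. \tag{30}$$

This function is Lipschitz. Decreasing $\theta_0$ if necessary, we have $\theta_0\le\tau\le\tau_+$ for some constant $\tau_+$.

We say that a solution of Eq. (1) has *itinerary* $\omega$ if

$$\mathbf U(s_l)\in\mathcal N_{\omega_l},\qquad\text{where }s_0=0,\quad s_{l+1}=s_l+\tau(\mathbf U(s_l)). \tag{31}$$

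Since $A'\approx B$, the symbol $\omega_l$ records whether the next dip of $U_1$ is deep (0) or shallow (1).

We consider the initial conditions

$$\psi_j(t,0)=U_j(0)^{1/2}f_j(t),\qquad\tfrac T2\langle|f_j|^2\rangle=1, \tag{32}$$

in which the shapes $f_j$ are prescribed and only the energies are varied.

**Theorem 3.** *Consider any of the four coupled-NLS models of section III B, with parameters as in Theorem 2 and with any $L$ and $T$. There are constants $n_0$ and $\eta>0$, independent of the shapes, with the following properties.*

*(a) If $(f_1,\dots,f_4)\in\mathcal H_n$ with $n\ge n_0$, then every infinite admissible sequence is the itinerary of a solution with initial condition (32).*

*(b) If the $f_j$ satisfy Eq. (10) and $\Delta\beta$ is sufficiently large, then every admissible word of length at most $c\ln\Delta\beta$ is realized in the same way. The constant $c>0$ and the threshold for $\Delta\beta$ depend on the shapes only through $D$.*

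*(c) If two of these solutions have itineraries that differ within the first $l$ symbols, then $|\mathbf U(s)-\tilde{\mathbf U}(s)|>\eta$ for some $s\le l\tau_+$.*

*Proof.* For a field $\psi$ whose energy vector $\mathbf U=\Phi_\theta(\mathbf p)$ lies in $\mathcal N_0\cup\mathcal N_1$, let $\mathcal P(\psi)$ be the result of propagating $\psi$ with Eq. (1) over the distance $s=\tau(\mathbf U)$. By Lemma 1, $\mathcal P$ is continuous in $L^2$. The LV prediction for the new energy vector is $P(\mathbf p)$, and these points form a compact subset of $\Sigma$. Hence there is an $\mathcal E_0>0$ with the following property. If the error (14) on a window of length $\tau_+$ is at most $\mathcal E_0$, then the energy vector of $\mathcal P(\psi)$ has $|\theta|\le\theta_0$, and its first two coordinates are within $3\times10^{-4}$ of $F(A,B)$.

In case (a), Theorem 1(a) guarantees this error bound on all windows once $n\ge n_0$. In case (b), Theorem 1(b) guarantees it on the first $l$ steps provided that $Ce^{Cl\tau_+}\le\mathcal E_0\Delta\beta$.

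We now let $\mathbf U(0)$ vary along a path that crosses $N_{\omega_0}$. Eq. (32) then defines a path of fields. Lemma 3 applies to the coordinates $(A,B)$ of this path and of its image under $\mathcal P$, because the lemma does not require $(A',B')$ to be a function of $(A,B)$. Thus, on a closed parameter subinterval, the energies of the image lie in $\mathcal N_{\omega_1}$ and their coordinates cross $N_{\omega_1}$. The pulse shapes have changed along this new path, but the error bound still holds, so the step can be repeated. A point common to the resulting nested intervals proves (a) and (b).

To prove (c), suppose that $|\mathbf U-\tilde{\mathbf U}|\le\eta$ on $[0,l\tau_+]$. Set $\Delta_i=\tilde s_i-s_i$, so that $\Delta_0=0$. Assume that $|\Delta_i|\le\theta_0$ for some $i<l$. By symmetry, we may take $\Delta_i\ge0$. Then

$$\big|\tilde{\mathbf U}(\tilde s_i)-\Phi_{\Delta_i}(\mathbf U(s_i))\big|\le\eta+\mathcal E_0.$$

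The map $\Phi_{\Delta_i}$ does not change $(A,B)$, and $N_0$ and $N_1$ are disjoint. If $\eta$ and $\mathcal E_0$ are chosen small enough, this forces $\omega_i=\tilde\omega_i$. Furthermore, Eq. (30) gives

$$\Delta_{i+1}=\tau(\tilde{\mathbf U}(\tilde s_i))-\tau\big(\Phi_{\Delta_i}(\mathbf U(s_i))\big),$$

so that $|\Delta_{i+1}|\le C(\eta+\mathcal E_0)\le\theta_0$. By induction, the first $l$ symbols agree. ∎

There are at least $\varphi^l$ admissible words of length $l$, where $\varphi=(1+\sqrt5)/2$. In case (a), the number of $\eta$-separated energy histories therefore grows exponentially with distance. For every choice of shapes, the topological entropy of the compact family (32), defined by separated sets, is at least $4\ln\varphi/(T\tau_+)$ per unit $z$.

Fields with $t$-independent intensities satisfy Eq. (13) exactly, so one might ask whether the chaotic solutions must eventually flatten. They need not. Take $q=2$ and odd shapes $f_j\in H^1$. The fields remain odd by uniqueness, and remain in $H^1$ by the argument of section II C. By Eq. (7), they vanish at all multiples of $L/(2n)$, so the pulses are separated by exact zeros at every distance.

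### B. Attracting dynamics

The horseshoe of Theorem 2 is not claimed to be attracting. Theorem 1(a), however, also transfers attractors, at any parameter values.

**Corollary.** *Let $\Lambda$ be a compact asymptotically stable invariant set of Eq. (13), let $\mathcal K$ be a compact subset of its basin, and let $r>0$. There are $S$ and $n_0$ such that every solution in $\mathcal H_n$ with $n\ge n_0$ and $\mathbf U(0)\in\mathcal K$ satisfies ${\rm dist}(\mathbf U(s),\Lambda)<r$ for all $s\ge S$.*

*Proof.* Decrease $r$ so that the closed $r$-neighborhood of $\Lambda$ lies in the basin, and add this neighborhood to $\mathcal K$. Choose $S$ so that $\Phi_s(\mathcal K)$ is within $r/2$ of $\Lambda$ for all $s\ge S$. Choose $n_0$ so that $\mathcal E(s_0,2S)<r/2$ for all $s_0$. Then $\mathbf U(lS)\in\mathcal K$ implies the claim on $[(l+1)S,(l+2)S]$, and induction on $l$ completes the proof. ∎

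In particular, any such attractor of the Di Cera models at the parameter values of Ref. [3] confines the energies of dense interleaved sequences forever, with or without the shift.

## VI. CONCLUSIONS

We studied multisequence propagation in waveguide arrays with energy-conserving cubic gain and loss. We showed that the LV description requires neither solitons nor weak coupling. It requires only that the intensity correlations average out, which happens both for fast collisions and for interleaved sequences. We then constructed horseshoes in the two Di Cera models and transferred them to the four coupled-NLS models of Ref. [3]. This establishes chaotic energy dynamics of colliding pulse sequences over unlimited distances, and shows that the shifting transformation is not necessary for it.

The results have the following limitations. The unlimited-distance statements hold in the invariant spaces $\mathcal H_n$ with large $n$, where dispersion dominates the Kerr nonlinearity. For well-separated solitons, our guarantee extends only to distances of order $\ln\Delta\beta$. The horseshoe parameters differ from those simulated in Ref. [3], and we did not evaluate the thresholds for $\rho$, $\epsilon$, $n$, and $\Delta\beta$. Finally, as in Ref. [3], the chaos concerns the energies of spatially extended pulse patterns. We make no claim that the entropy grows with the size of the loop.

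## APPENDIX A: PROOF OF LEMMA 1

We drop the primes, and extend the $g_{jk}$ to bounded antisymmetric Lipschitz functions on $\mathbb R^J$. We use the Zygmund-Bourgain estimate [14, 15]: on a $z$-interval of length $\ell\le2\pi$,

$$\|e^{iz\partial_t^2}f\|_{L^4_{z,t}}\le C\ell^{1/8}\|f\|_2. \tag{A1}$$

To verify the exponent, let $f=\sum c_\xi e^{i\xi t}$ with $\sum|c_\xi|^2=1$. The $b$th Fourier coefficient of $|e^{iz\partial_t^2}f|^2$ has modulus at most 1. For $b\neq0$ it is, up to a phase, a Fourier series in $z$ with period $\pi/|b|$ and coefficients $c_{\xi+b}c_\xi^*$. The integral of its squared modulus is thus bounded both by $\ell$ and by $(\ell+\pi/|b|)\sum_\xi|c_{\xi+b}c_\xi|^2$. We use the first bound for $|b|\le\ell^{-1/2}$ and the second bound otherwise. The sum over $b$ is then at most $C\ell^{1/2}$, which is Eq. (A1).

The Christ-Kiselev lemma [16] states that an integral operator from $L^a_z$ to $L^{a'}_z$ with $a<a'$ remains bounded when its kernel is restricted to earlier values of $z$. Together with Eq. (A1) and its dual, it gives

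$$\Big\|\int_{z_0}^ze^{i(z-\tilde z)\partial_t^2}H(\tilde z)\,d\tilde z\Big\|_X\le C\ell^{1/8}\|H\|_{L^{4/3}_{z,t}}. \tag{A2}$$

Write the right hand side of Eq. (3) as $\mu H(u)$. On bounded subsets of $X$, we have $\sup_z|\mathbf U-\tilde{\mathbf U}|\le C\|u-\tilde u\|_X$. By Hölder's inequality, $H$ is then Lipschitz from such subsets to $L^{4/3}$. Since $\mu$ is bounded by its value at $n=1$, the Duhamel map is a contraction on a ball in $X$, for a length $\ell$ that depends on the data only through $M$. This gives local existence, uniqueness, and Lipschitz dependence.

The energy identity (2) holds for Fourier truncations of the Duhamel formula, and passes to the limit because $u\in L^4$ and $H(u)\in L^{4/3}$. Hence $M$ is conserved, and the local construction can be repeated indefinitely with the same $\ell$. This proves global existence, the first bound in Eq. (4), and Eq. (5). The second bound in Eq. (4) follows from Eq. (A2) with $\ell=2\pi$. ∎

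## APPENDIX B: CONVERGENCE TO THE IMPACT SYSTEM

We fix $\rho$ and let $\epsilon\to0$ in Eq. (17). By compactness, it suffices to consider initial points that converge in $N_0\cup N_1$. Suppose that the limiting orbit has its impact at $(x,w)=(x_c,w_-)$.

1. While $y\le\epsilon^3$, that is, while $h\ge3K^{-1}\ln(1/\epsilon)$, Eqs. (17) and (18) differ by $O(\epsilon)$ on bounded sets. The limiting orbit reaches $h=0$ with $\dot h=w_--1<0$. By Gronwall's inequality, $(x,w,h)\to(x_c,w_-,0)$ at the first distance $\zeta_1$ at which $y=\epsilon^3$.

2. On $[\zeta_1,\zeta_1+\epsilon]$, let $Z=\int_{\zeta_1}^\zeta Y$, and note that $\dot y=-Y\dot h$. As long as $x^{\pm1}$, $w^{\pm1}$, and $y$ stay below a large fixed constant, Eq. (17) gives the increments
$$\Delta\ln w=Z+O(\epsilon Z+\epsilon),\qquad\Delta\ln x=O(\epsilon Z+\epsilon),\qquad\Delta[y+V(w)]=O(\epsilon Z+\epsilon).$$
The first relation gives $Z=O(1)$. The other two then show that the fixed constant is never reached. Thus $x=x_c+o(1)$, $y+V(w)=V(w_-)+o(1)$, and $h=o(1)$ on the whole interval.

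3. Let $w_1<1<w_2$ be the solutions of $V(w)=V(w_-)/2$. While $w\le w_1$, $y$ grows exponentially at a rate of order $K$. Since $y$ starts at $\epsilon^3$ and is bounded, $w$ reaches $w_1$ within a distance $O(\epsilon^2\ln(1/\epsilon))$. On $[w_1,w_2]$, $y$ is bounded away from zero, so $\dot w$ is positive and of order $K$. Hence $w$ crosses this interval within a distance $O(\epsilon^2)$, and cannot reenter it. Afterwards, $y$ decays at a rate of order $K$. At $\zeta_1+\epsilon$ we therefore have $y<\epsilon^3$, $w>1$, and $V(w)\to V(w_-)$. This means that $w\to w_+$.

4. After $\zeta_1+\epsilon$, $h$ increases over a distance independent of $\epsilon$. Beyond that distance, $h$ is bounded away from zero on the limiting flight until the section has been passed. The comparison of step 1 thus applies again. The limiting orbit crosses $w=1$ with $\dot w=-E'<0$, so the actual orbit crosses it transversally at a nearby point.

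It follows that the return map of Eq. (17) converges to that of the impact system, uniformly on $N_0\cup N_1$. ∎

---

[1] A. Peleg, Q.M. Nguyen, Y. Chung, Phys. Rev. A 82 (2010) 053830.

[2] A. Peleg, D. Chakraborty, Commun. Nonlinear Sci. Numer. Simulat. 63 (2018) 145.

[3] A. Peleg, D. Chakraborty, Transition to spatiotemporal chaos with multiple colliding pulse sequences of the nonlinear Schrödinger equation, arXiv:2608.02783.

[4] E. Di Cera, P.E. Phillipson, J. Wyman, Proc. Natl. Acad. Sci. USA 86 (1989) 142.

[5] S. Mori, E. Di Cera, Phys. Lett. A 143 (1990) 369.

[6] Y. Li, J. Nonlinear Sci. 9 (1999) 363; see also arXiv:math/0205114.

[7] D. Turaev, S. Zelik, Analytical proof of space-time chaos in Ginzburg-Landau equations, arXiv:1002.3406.

[8] R.D. Pierce, C.E. Wayne, Nonlinearity 8 (1995) 769.

[9] G. Huang, S. Kuksin, A. Maiocchi, Time-averaging for weakly nonlinear CGL equations with arbitrary potentials, arXiv:1411.2143.

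[10] B. Grébert, É. Paturel, L. Thomann, Beating effects in cubic Schrödinger systems and growth of Sobolev norms, arXiv:1208.5680.

[11] J. Kennedy, J.A. Yorke, Trans. Amer. Math. Soc. 353 (2001) 2513.

[12] M. Pireddu, F. Zanolin, Chaotic dynamics in the Volterra predator-prey model via linked twist maps, arXiv:0805.4367.

[13] F. Planchon, L. Vega, Ann. Sci. Éc. Norm. Supér. 42 (2009) 261.

[14] A. Zygmund, Studia Math. 50 (1974) 189.

[15] J. Bourgain, Geom. Funct. Anal. 3 (1993) 107.

[16] M. Christ, A. Kiselev, J. Funct. Anal. 179 (2001) 409.
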